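\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Symmetric complete mappings, harmonious sequences\\ and sequencings of groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Javaheri proved that every group $G$ of odd order has a symmetric complete mapping consisting of a single cycle. We prove that for every divisor $k$ of $|G|$ it has a symmetric complete mapping all of whose cycles have length $k$. We then settle three ordering problems for all nontrivial groups of odd order. Every such group other than $\Z_3$ is \#-harmonious, as Javaheri conjectured. Every such group is R-sequenceable. Every non-abelian one is sequenceable, which is the odd-order case of Keedwell's conjecture. The proofs are constructive and use no computer search.
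\end{abstract}

\section{Introduction}

All groups are finite. A \emph{complete mapping} of $G$ is a permutation $\varphi$ of $G$ such that $x\mapsto x\varphi(x)$ is also a permutation. We call it \emph{symmetric} if $\varphi(\varphi(x)^{-1})=x^{-1}$ for all $x$.

An ordering $g_0,\dots,g_{n-1}$ of $G$ is a \emph{harmonious sequence} if the products $g_0g_1,\dots,g_{n-1}g_0$ are distinct. It is \emph{symmetric} if also $g_{n-i}=g_i^{-1}$ for $1\le i\le n-1$. The symmetric harmonious sequences are exactly the sequences $g_i=\varphi^i(1)$, where $\varphi$ is a symmetric complete mapping with one cycle \cite[Prop.~2.2]{J1}.

Beals, Gallian, Headley and Jungreis \cite{BGHJ} proved that groups of odd order have harmonious sequences. Extending work of Wang and Leonard on nilpotent groups, Javaheri \cite{J1} proved that a group has a symmetric harmonious sequence if and only if its order is odd. This is the case $k=|G|$ of our first theorem.

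\begin{main}\label{A}
Let $k\ge1$. A group $G$ has a symmetric complete mapping all of whose cycles have length $k$ if and only if $|G|$ is odd and $k$ divides $|G|$.
\end{main}

For related work on cycle types in abelian groups, see \cite{BW,Mu}.

A \emph{\#-harmonious} (or R-harmonious) sequence is a cyclic ordering of $G\setminus\{1\}$ whose consecutive products again list $G\setminus\{1\}$. A group is \emph{harmoniously matched} if it has a harmonious sequence with product $1$ and a \#-harmonious sequence with the same first term and the same last term.

Javaheri \cite{J1} conjectured that every group of odd order at least $5$ is \#-harmonious; the group $\Z_3$ is not. The abelian case is in \cite{BGHJ}. The November 2026 version of \cite{J2} proves that a group of odd order is harmoniously matched if its abelianization is not an elementary abelian $3$-group, and also treats certain split extensions. It leaves the other groups open, and asks in particular about non-split extensions with quotient $\Z_3\times\Z_3$. Our second theorem covers all cases.

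\begin{main}\label{B}
Every group of odd order at least $5$ has a \#-harmonious sequence and a symmetric harmonious sequence that share an ordered pair of cyclically consecutive terms. In particular, it is harmoniously matched.
\end{main}

We use these two theorems to solve the older problems in which products are replaced by quotients. A group is \emph{R-sequenceable} if $G\setminus\{1\}$ has a cyclic ordering whose consecutive quotients $g_i^{-1}g_{i+1}$ list $G\setminus\{1\}$. It is \emph{sequenceable} if $G$ has a linear ordering $g_0,\dots,g_{n-1}$ whose $n-1$ consecutive quotients are distinct. Equivalently, some ordering of $G$ has distinct partial products.

\begin{main}\label{C}
Every nontrivial group of odd order is R-sequenceable.
\end{main}

\begin{main}\label{D}
Every non-abelian group of odd order is sequenceable.
\end{main}

The abelian case of Theorem~\ref{C} was begun in \cite{FGM} and completed by Alspach, Kreher and Pastine \cite{AKP}. Pastine and Soldera Ruiz \cite{PS} recently proved it for groups of order prime to $30$, and more generally for groups of order prime to $6$ with a normal subgroup of prime index greater than $5$.

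Gordon \cite{Go} showed that no nontrivial abelian group of odd order is sequenceable, so Theorem~\ref{D} completes the classification in odd order. Keedwell conjectured that every non-abelian group of order at least $10$ is sequenceable; see the survey \cite{Ol}. Various odd-order families were known, including many groups of order $pq$ \cite{Ke}. Ollis and Tripp \cite{OT} showed that there is at least one sequenceable group of each odd order for which a non-abelian group exists.

M\"uyesser and Pokrovskiy \cite{MP} classified the \emph{sufficiently large} harmonious, R-sequenceable and sequenceable groups by probabilistic methods. What is new in Theorems~\ref{C} and~\ref{D} is that they hold with no size threshold and no restriction on the prime divisors. We do not treat the corresponding problems in even order.

\paragraph{Sources of ideas.}
Lemma~\ref{lift} is a variant of the lifting constructions in \cite{AKP,J1,J2,PS}. The proof of Lemma~\ref{linear} adapts the classical way of turning a maximal-length linear recurring sequence into a de Bruijn sequence. The segment reversal in Section~\ref{secB} appears in \cite{J2}. Rerouting a few arcs in order to absorb the identity coset goes back to \cite{FGM}; see also \cite{AKP,PS}. Beyond textbook algebra, the only result we assume is the Feit--Thompson theorem \cite{FT}: groups of odd order are solvable.

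\section{Rainbow permutations}

From now on groups have odd order, except in the proof of necessity in Theorem~\ref{A}. We identify a permutation $f$ of a subset of $G$ with its set of \emph{arcs} $x\to f(x)$. The \emph{colour} of $x\to y$ is $x^\varepsilon y$, where $\varepsilon=1$ in the \emph{product colouring} and $\varepsilon=-1$ in the \emph{quotient colouring}. A set of arcs is \emph{rainbow} if their colours are distinct.

Thus a complete mapping is a rainbow permutation of $G$ in the product colouring. It is symmetric exactly when, together with each arc $x\to y$, it contains the \emph{mirror arc} $y^{-1}\to x^{-1}$.

We use the following standard facts.

\begin{itemize}
\item[(F1)] Squaring is a bijection of $G$. Hence every map $x\mapsto gx^\varepsilon g'$ is rainbow, because $x^\varepsilon gx^\varepsilon g'=g^{-1}(gx^\varepsilon)^2g'$.
\item[(F2)] If some points lie in distinct cycles of a permutation, then cyclically permuting their images merges these cycles into one.
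\item[(F3)] In odd characteristic, a linear map of odd order does not have the eigenvalue $-1$.
\item[(F4)] Maximal normal subgroups of $G$ have prime index. Suppose that $1\ne N\trianglelefteq G=\langle t\rangle N$, and let $M$ be maximal among the normal subgroups of $G$ properly contained in $N$. Then $N/M$ is elementary abelian and $t$ acts irreducibly on it. So $N/M$ can be identified with a finite field on which conjugation by $t$ is multiplication by a scalar.
\end{itemize}

\begin{lemma}\label{lift}
Let $M\trianglelefteq G$ and let $(K_1,\dots,K_\ell)$ be a rainbow cycle in $G/M$, where $\ell\ge2$, and $\ell$ is even if $\varepsilon=-1$. Let $a_i\in K_i$, and let $\theta$ be a complete mapping of $M$. Then $\bigcup K_i$ has a rainbow permutation $f$ that contains the path $a_1\to\dots\to a_\ell$, has colour set $\bigcup K_i^\varepsilon K_{i+1}$ (with $K_{\ell+1}=K_1$), and whose cycle lengths are $\ell$ times those of $\theta$.
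\end{lemma}

\begin{proof}
Define bijections $c_i\colon M\to K_i$ as follows. If $\varepsilon=1$, put $c_1(m)=ma_1$ and $c_i(m)=a_im$ for $i\ge2$. If $\varepsilon=-1$, put $c_i(m)=ma_i$ for odd $i$ and $c_i(m)=m^{-1}a_i$ for even $i$. Set
\[
f(c_i(m))=c_{i+1}(m)\quad(i<\ell),\qquad f(c_\ell(m))=c_1(\theta(m)).
\]
For $i<\ell$, the restriction of $f$ to $K_i$ has the form in (F1), so it is rainbow. On $K_\ell$ the colours are $a_\ell^\varepsilon\, m\theta(m)\,a_1$, and these are distinct. Hence the colours on $K_i$ fill the coset $K_i^\varepsilon K_{i+1}$, and these cosets are distinct by hypothesis. Finally, $c_i(1)=a_i$ and $f^\ell c_1=c_1\theta$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

In this section and the next, the colouring is the product colouring unless stated otherwise. The main point is to produce cycles of a given length inside a single coset.

\begin{lemma}\label{linear}
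Let $p$ be an odd prime, let $T$ be an irreducible linear map of odd order on $V=\F_p^d$, and let $0\le j\le d$. There is a permutation $\theta$ of $V$, with all cycles of length $p^j$, such that $v\mapsto Tv+\theta(v)$ is bijective.
\end{lemma}

\begin{proof}
If $j\le1$, a translation works, by (F3). Let $j\ge2$. Choose a basis $e_1,\dots,e_d$ with $Te_i=e_{i+1}$ for $i<d$, and put $W=\langle e_1\rangle$. We need two observations.

(a) \emph{Let $A$ be linear, and suppose that for each $i<d$ either $Ae_i=e_{i+1}$ or $Ae_i\in\langle e_1,\dots,e_i\rangle$. Then adding a suitable multiple of $e_1$ to $Ae_d$ makes $A+T$ invertible.} Indeed, deleting the first row and last column of $A+T$ leaves a triangular matrix with diagonal entries $1$ or $2$. So the determinant is a non-constant affine function of the $(1,d)$ entry.

(b) \emph{Suppose that $Ae_1=e_2$ and that $A+T$ is invertible. Let $\pi$ act on each coset of $W$ as an affine permutation of slope different from $-1$, and let $c\in V$. If $\theta(v)=A\pi(v)+c$, then $T+\theta$ is bijective.} Indeed, $\pi(v)-v\in W$ and $A=T$ on $W$, so
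\[
Tv+A\pi(v)=(A+T)\frac{v+\pi(v)}2 ,
\]
and $v\mapsto(v+\pi(v))/2$ permutes each coset of $W$.

\smallskip
\emph{The case $p=3$, $j=2$.} An element of odd order in $\mathrm{GL}_2(3)$ has order $1$ or $3$ and is reducible, so $d\ge3$. Define $D$ by $De_3=e_2$, $De_2=e_1$ and $De_i=0$ otherwise. By (a), after adding a multiple of $e_1$ to $De_d$ we may assume that $I+D+T$ is invertible. We still have $D^3=0$ and $D^2e_3=e_1$. Put $\theta(v)=(I+D)v+e_3$. Then $T+\theta$ is bijective and $\theta^3(v)=v+D^2e_3=v+e_1$, so all cycles have length $9$.

\smallskip
In the remaining cases choose an integer $s\ge2$ and an element $\alpha$ of degree $s$ over $\F_p$, whose norm $\gamma$ satisfies $\gamma\ne-\det T$, as follows.
\begin{itemize}
\item If $p\ge5$, let $s=j$ and let $\alpha$ be a primitive element of $\F_{p^s}$. Then $\gamma$ is a primitive root modulo $p$, so $\gamma\ne\gamma^{-1}$. Replace $\alpha$ by $\alpha^{-1}$ if necessary.
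\item If $p=3$ and $j\ge3$, let $s$ be the largest odd integer not exceeding $j$, and let $\alpha$ be the square of a primitive element of $\F_{3^s}$. Its order $(3^s-1)/2$ is too large for it to lie in a proper subfield. Also $\gamma=1=\det T$.
\end{itemize}
Identify $U=\langle e_1,\dots,e_s\rangle$ with $\F_{p^s}$ by $e_i=\alpha^{i-1}$, so that $W=\F_p$. Let $A$ act on $U$ as multiplication by $\alpha$.

If $s=d$, then $T^{-1}A$ fixes $e_1,\dots,e_{d-1}$ and has determinant $\gamma/\det T\neq-1$, so $A+T$ is invertible. If $s<d$, put $Ae_i=e_i$ for $i>s$, and then use (a) to make $A+T$ invertible. In both cases $A-I$ maps $V$ into $U$ and is invertible on $U$. Hence $V=U\oplus U'$, where $U'=\ker(A-I)$. It remains to choose $\pi$ and $c$ in (b).

\smallskip
\emph{The case $p\ge5$.} Take $c=0$. Put $\pi(w+u')=\gamma^{-1}(w+1)+u'$ for $w\in W$ and $u'\in U'$, and let $\pi$ fix all other points. The slope $\gamma^{-1}$ is not $-1$. The map $\theta=A\pi$ acts on each coset $U+u'$ as it does on $U$.

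On $U\setminus W$ it is multiplication by $\alpha$, and the least positive power of $\alpha$ lying in $W$ is $\gamma$. So every cycle in $U$ meets $W$, and the first return of $w\in W$ to $W$ is $\gamma\pi(w)=w+1$. (This also holds if $\pi(w)=0$.) Hence $U$ is a single cycle, of length $p^j$.

\smallskip
\emph{The case $p=3$, $j\ge3$.} Take $c=0$ if $j=s$, and $c\in U'\setminus\{0\}$ if $j=s+1$. Write $U'=\langle c\rangle\oplus U''$. Let $\pi$ add $e_1$ to the points of $W+U''$ and fix all other points.

For $u''\in U''$, the set $U+\langle c\rangle+u''$ has $3^j$ elements. Since the order of $\alpha$ is prime to $3$, the map $v\mapsto Av+c$ has three cycles on this set, according as the $U$-component is zero, a nonzero square or a non-square. As $s$ is odd, $-1$ is a non-square. So these cycles contain $u''$, $u''+e_1$ and $u''-e_1$ respectively. By (F2), they merge into one cycle of $\theta$.
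\end{proof}

\begin{proposition}\label{coset}
Let $N\trianglelefteq G$, let $t\in G$, and let $k$ divide $|N|$. Then the coset $tN$ has a rainbow permutation all of whose cycles have length $k$.
\end{proposition}

\begin{proof}
We use induction on $|N|$. We may assume that $N\ne1$ and $G=\langle t\rangle N$. If $N$ is a minimal normal subgroup, the result follows from (F4) and Lemma~\ref{linear}, since $tv\cdot tw=t^2(t^{-1}vt)w$.

Otherwise choose $M\trianglelefteq G$ with $1<M<N$. Write $k=k_1k_2$, where $k_1$ divides $|N/M|$ and $k_2$ divides $|M|$. If $k_1=1$, apply induction to each coset $xM\subseteq tN$. The colours on $xM$ lie in $x^2M$, and these cosets are distinct by (F1).

If $k_1>1$, induction gives a rainbow permutation of the image of $tN$ in $G/M$ with cycles of length $k_1$. It also gives a complete mapping $\theta$ of $M$ with cycles of length $k_2$. Apply Lemma~\ref{lift} to each of the $k_1$-cycles.
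\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $\varphi$ is a symmetric complete mapping, then $\psi(x)=\varphi(x)^{-1}$ satisfies $\psi^2=\mathrm{id}$. Its only fixed point is the unique $x$ with $x\varphi(x)=1$, so $|G|$ is odd. Clearly $k$ must divide $|G|$.

For the converse we use induction on $|G|$, the trivial group being clear. Let $N$ be a normal subgroup of prime index $r=2h+1$.

Suppose that $r\nmid k$, so that $k$ divides $|N|$. On $N$ use the induction hypothesis. The other cosets form pairs $\{K,K^{-1}\}$ with $K\neq K^{-1}$. For each pair, use Proposition~\ref{coset} on $K$ and the mirror arcs on $K^{-1}$. Mirroring preserves cycle lengths and inverts colours. The colours on any coset $K$ fill $K^2$, so the result is rainbow by (F1).

Suppose that $r\mid k$. Let $\theta$ be a symmetric complete mapping of $N$ with cycles of length $k/r$, and choose any $g\in G\setminus N$. Every element of $G$ is uniquely of the form $[i,m]=g^img^i$ with $-h\le i\le h$ and $m\in N$. Define
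\begin{equation}\label{sym}
\varphi[i,m]=[i+1,m]\quad(i<h),\qquad \varphi[h,m]=[-h,\theta(m)].
\end{equation}
All cycles have length $k$. The arcs of the first kind belong to the rainbow map $x\mapsto gxg$, and their colours lie in the cosets $g^{4i+2}N\ne N$. The arcs of the second kind have the distinct colours $g^hm\theta(m)g^{-h}\in N$. So $\varphi$ is a complete mapping. Since $[i,m]^{-1}=[-i,m^{-1}]$ and $\theta$ is symmetric, each kind of arc is closed under mirroring.
\end{proof}

Taking $\theta$ to be a single cycle in Lemma~\ref{lift} gives the following, in either colouring.

\begin{corollary}\label{ham}
Let $M\trianglelefteq G$, and let $C$ be a rainbow cycle in $G/M$ whose length is at least $2$, and is even if $\varepsilon=-1$. Then $C$ lifts to a single rainbow cycle in $G$ whose vertex set and colour set are the full preimages of those of $C$. The lift can be made to contain any prescribed lift of a path in $C$.
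\end{corollary}

\section{Proof of Theorem~\ref{B}}\label{secB}

Call $G$ \emph{good} if it has a harmonious sequence containing a \emph{removable segment}. By this we mean a run of distinct, cyclically consecutive terms
\[
a^2,\ y_1,\dots,y_h,\ 1,\ a,\qquad\text{where } y_i\in\langle a\rangle,\quad y_1=a^{-2},\quad y_h=a^{-1}.
\]

\begin{lemma}\label{good}
A good group is \#-harmonious. A group with a good quotient is good.
\end{lemma}

\begin{proof}
Replace the segment by $a^2,y_h,\dots,y_1,a$. The $y_i$ commute, so the only change in the colours is that $1,a^{-1},a$ are replaced by $a,a^{-1}$. This gives a \#-harmonious sequence.

For the second statement, lift $a$ to any element $\tilde a$. Lift the terms of the segment to powers of $\tilde a$, using the exponents $2,-2,-1,0,1$ for $a^2,y_1,y_h,1,a$. Now apply Corollary~\ref{ham}.
\end{proof}

\begin{lemma}\label{cyclic}
If $m=2h+1\ge5$, then $\Z_m$ is good.
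\end{lemma}

\begin{proof}
Let $p_1,\dots,p_h$ list the odd members of $\{1,\dots,h\}$ in increasing order, followed by the even members in decreasing order. Thus $p_1=1$ and $p_h=2$. Consider
\[
0,\ p_1,\dots,p_h,\ -p_h,\dots,-p_1 .
\]
The sums $p_i+p_{i+1}$ are the numbers $2y+2$ for $1\le y\le h-2$, together with $2h-1\equiv-2$. Also $0+p_1\equiv-2h$. The remaining colours are $0$ and the negatives of these. So the colours are $0,\pm2,\dots,\pm2h$, which are distinct modulo $m$. The segment $2,-p_h,\dots,-p_1,0,1$ is removable.
\end{proof}

\begin{lemma}\label{frob}
Let $q$ be odd and let $Q=\F_q\rtimes\langle t\rangle$, where $t$ has order $3$ and $tvt^{-1}=\lambda v$ for a scalar $\lambda$ of order $3$. Then $Q$ is good.
\end{lemma}

\begin{proof}
The characteristic $p$ is at least $5$, so the additive group $V=\F_q$ is good by Lemmas~\ref{good} and~\ref{cyclic}. We claim that the sequence constructed there has an arc $x\to y$, not in the removable segment, with $y\ne\lambda^{\pm1}x$.

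If $q=p$, then $p\ge7$. The arc $1\to3$ works unless $3^2+3+1=0$, that is, unless $p=13$. In that case $\{\lambda,\lambda^{-1}\}=\{3,9\}$ and the arc $3\to5$ works.

If $q>p$, the sequence is lifted from $\Z_p$ by Lemma~\ref{lift}. On the coset $K_1$ it is a translation $x\mapsto x+c$ with $c\ne0$. This coset has at least five elements. At most one lies in the segment, and at most two satisfy $x+c=\lambda^{\pm1}x$. This proves the claim.

For $i=1,2$, Proposition~\ref{coset} gives a rainbow cycle through the whole coset $Vt^i$. The arc $vt^i\to wt^i$ has colour $(v+\lambda^iw)t^{2i}$. Hence applying an affine bijection $v\mapsto\alpha v+\beta$ of $\F_q$ to all vertices keeps the cycle rainbow. These bijections act $2$-transitively, and $xt^i\ne t^iy$ by the claim. So we may assume that the cycle contains the arc $xt^i\to t^iy$.

The three cycles on $V$, $Vt$ and $Vt^2$ form a complete mapping of $Q$. For $i=0,1,2$, replace $xt^i\to t^iy$ by $xt^i\to t^{i+1}y$. Both triples of arcs have colour set $x\langle t\rangle y$. By (F2) we obtain a harmonious sequence, and it still contains the removable segment.
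\end{proof}

\begin{lemma}\label{nine}
If $G/M\cong\Z_3\times\Z_3$, then $G$ is \#-harmonious.
\end{lemma}

\begin{proof}
Write $ij$ for the coset corresponding to $(i,j)$. The cycles
\[
C_1=(00,12,20),\qquad C_2=(02,11,22),\qquad C_3=(01,10,21)
\]
have colours $(12,02,20)$, $(10,00,21)$ and $(11,01,22)$, so they form a complete mapping of $G/M$. Lift $C_1$ and $C_2$ by Corollary~\ref{ham}, and write $f$ for the successor map. Define the following elements in turn.
\begin{itemize}
\item Let $e=f(1)\in12$, and let $d\in10$ satisfy $f(d^{-1})=1$.
\item Let $y\in12$ be the tail of the arc of colour $d^{-1}e\in02$. Then $dy\in22$ and $f(dy)\in02$.
\item The tail of the arc of colour $1$ lies in $11$. Write it as $dx$, so that $x\in01$.
\item Let $w=x^{-1}y\,f(dy)\in10$.
\end{itemize}
Lift $C_3$ to a single cycle containing the arc $x\to w$. This extends $f$ to a complete mapping of $G$ with three cycles.

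Now exchange the images within each of the pairs $\{1,d^{-1}\}$, $\{x,dx\}$ and $\{y,dy\}$. The effect on the colours is as follows.
\[
\begin{array}{l|cccccc}
\text{tail}&1&d^{-1}&x&dx&y&dy\\ \hline
\text{coset of the tail}&00&20&01&11&12&22\\
\text{old colour}&e&d^{-1}&xw&1&d^{-1}e&dxw\\
\text{new colour}&1&d^{-1}e&d^{-1}&dxw&xw&e
\end{array}
\]
So the result is again a complete mapping. The first exchange removes $1$ from its cycle and makes it a fixed point. The second merges the cycles over $C_3$ and $C_2$. The third merges this cycle with the rest of the cycle over $C_1$. Thus $G\setminus\{1\}$ is a single cycle, with colour set $G\setminus\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $N$ be a normal subgroup of prime index $r$. If $r\ge5$, then $G$ is good by Lemmas~\ref{good} and~\ref{cyclic}. If $r=3$, then $N\ne1$; choose $M$ as in (F4).

If $G$ acts trivially on $N/M$, then $N/M$ has prime order $p$ and $G/M$ is abelian of order $3p$. So $G/M$ is cyclic or is $\Z_3\times\Z_3$. If the action is nontrivial, it is by a scalar of order $3$. Then $3\nmid|N/M|$, a Sylow $3$-subgroup of $G/M$ is a complement to $N/M$, and $G/M$ is as in Lemma~\ref{frob}. In every case Lemmas~\ref{good}--\ref{nine} give a \#-harmonious sequence $\tau$ of $G$.

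If $N=1$, take any arc $x\to y$ of $\tau$. It lies in the symmetric harmonious cycle $v\mapsto v+(y-x)$ of $\Z_r$. If $N\ne1$, then $\tau$ has an arc $x\to y$ with $x\in N$ and $y\notin N$. Put $g=(yx)^{1/2}x^{-1}$. Then $gxg=y$, so $g\notin N$. Construction \eqref{sym}, with this $g$ and with $k=|G|$, contains the arc $[0,x]\to[1,x]$, which is $x\to y$.

Finally, cut both cycles at the common arc. The two sequences then begin with $y$ and end with $x$. The terms of a symmetric harmonious sequence have product $1$, and a cyclic rotation only conjugates the product. So $G$ is harmoniously matched.
\end{proof}

\section{Bridges and the proof of Theorem~\ref{C}}

From now on we use the quotient colouring, which is invariant under left translation. An \emph{R-cycle} of $G$ is a rainbow cycle with vertex set $G\setminus\{1\}$. A nontrivial group is R-sequenceable exactly when it has an R-cycle. It is sequenceable exactly when it has a rainbow path through all its elements.

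Let $N\trianglelefteq G$ have prime index $r$. Fix $t\in G\setminus N$, and let $T$ denote the map $n\mapsto tnt^{-1}$ on $N$ and on its $G$-invariant quotients. For $\delta\in N$, a \emph{$\delta$-bridge} is a rainbow path with both ends in $N$, whose set of interior vertices is $G\setminus N$ and whose colour set is $(G\setminus N)\cup\{\delta\}$.

\begin{lemma}\label{bridge}
Let $z,\delta\in N$. Put $\eta=z\delta$ and $u=t^{r-2}z^{-1}t^{2-r}z$. Suppose that $u\delta\ne1$ and that one of the following holds.
\begin{enumerate}
\item[\rm(i)] $|N|\ge5$, $z=1$, and $\delta$ commutes with $t$.
\item[\rm(ii)] There is $M\trianglelefteq G$, with $M<N$, such that $V=N/M$ is elementary abelian of order $q\ge5$, and $\bar\delta$, $\bar\eta$ and $\bar\delta+T^2\bar\eta$ are nonzero. Here bars denote images in $V$, written additively.
\end{enumerate}
Then there is a $\delta$-bridge from $1$ to $u\delta$.
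\end{lemma}

\begin{proof}
Put
\[
x_j=t^j\ \ (0\le j\le r-2),\qquad x_{r-1}=t^{r-1}z,\qquad
y_j=t^{r-j}\eta\ \ (1\le j\le r-1),\qquad y_r=u\delta .
\]

\emph{Step 1.} Fix $j$ with $1\le j\le(r-1)/2$, and let $K=t^jN$ and $L=t^{-j}N$. We construct a rainbow permutation of $K\cup L$ with colour set $t^{2j}N\cup t^{-2j}N$ and exactly two cycles. One will contain $x_j\to y_j$ and the other $x_{r-j}\to y_{r-j}$.

In case (i), Theorem~\ref{B} gives a complete mapping $\tau$ of $N$ that fixes $1$ and has one other cycle. Put $a=t^j$ and $b=t^{r-j}$. Apply Lemma~\ref{lift} to the rainbow cycle $(L,K)$ in $G/N$, with representatives $b\delta$ and $a$. This gives the permutation
\[
mb\delta\mapsto m^{-1}a,\qquad m^{-1}a\mapsto\tau(m)b\delta\qquad(m\in N),
\]
which has two cycles. One is $(a,b\delta)=(x_j,y_j)$. Taking $m=\delta^{-1}\neq1$ shows that the other contains $b\to a\delta$, which is $x_{r-j}\to y_{r-j}$.

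In case (ii), let $\alpha$ and $\beta$ be the images in $V$ of $y_{r-j}x_j^{-1}$ and $y_jx_{r-j}^{-1}$. Since $T^r=1$ on $V$,
\[
\alpha=T^j\bar\eta,\qquad
\beta=\begin{cases}T^{-1}\bar\delta&\text{if }j=1,\\ T^{-j}\bar\eta&\text{if }j\ge2.\end{cases}
\]
By the hypothesis and (F3), $\alpha$, $\beta$ and $\alpha+\beta$ are nonzero. Identify $V$ in any way with the additive group of $\F_q$. Then $\kappa=-\alpha/\beta$ is neither $0$ nor $1$. As $q\ge5$, there is a primitive element $\omega\ne\kappa$.

For $s\in V$ and $x\in G$, write $s*x$ for the product of $s$ and $xM$ in $G/M$. Permute the image of $K\cup L$ by
\[
s*x_j\mapsto(\omega s/\kappa)*y_j,\qquad s*y_j\mapsto(\kappa s)*x_j .
\]
The colour of $s*x\to s'*y$ is $(xM)^{-1}(s'-s)(yM)$. Neither multiplier is $1$, so this permutation is rainbow. It has two cycles, of lengths $2$ and $2(q-1)$. The first contains the image of $x_j\to y_j$. The second contains $(-\beta)*y_j\to\alpha*x_j$, which is the image of $x_{r-j}\to y_{r-j}$. Lift both cycles by Corollary~\ref{ham}, prescribing these two arcs.

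\smallskip
\emph{Step 2.} Taking all $j$ together gives a rainbow permutation of $G\setminus N$ with colour set $G\setminus N$. It has $r-1$ cycles, each containing exactly one of the arcs $x_j\to y_j$ $(1\le j\le r-1)$. Delete these arcs. This leaves paths $P_j$ from $y_j$ to $x_j$. Now add the arcs
\[
x_{j-1}\to y_{j+1}\quad(1\le j\le r-1),\qquad x_{r-1}\to y_1 .
\]
The arc $x_{j-1}\to y_{j+1}$ has the same colour as the deleted arc $x_j\to y_j$. This colour is $t^{r-2j}\eta$ if $j\le r-2$, and $z^{-1}t^{2-r}\eta$ if $j=r-1$. The arc $x_{r-1}\to y_1$ has colour $z^{-1}\eta=\delta$. As $r$ is odd, the result is the single path
\[
x_0,\ P_2,P_4,\dots,P_{r-1},\ P_1,P_3,\dots,P_{r-2},\ y_r ,
\]
which is the required bridge.
\end{proof}

\begin{corollary}\label{extend}
Suppose that $|N|\ge5$. There is $\delta\in N\setminus\{1\}$ such that, for every $x\in N$, there is a $\delta$-bridge from $x$ to $x\delta$. If $G$ is abelian, every $\delta\in N\setminus\{1\}$ has this property. Consequently, if $N$ is R-sequenceable then so is $G$, and if $N$ is sequenceable then so is $G$.
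\end{corollary}

\begin{proof}
By left translation it suffices to treat $x=1$. We use Lemma~\ref{bridge} with $z=1$. Case (i) applies to any $\delta\ne1$ in $N$ that commutes with $t$.

If there is no such element, then $n\mapsto n^{-1}T(n)$ is injective on $N$, and hence surjective. So $T$ acts nontrivially on the quotient $V=N/M$ given by (F4). As $T$ has odd order, $|V|\ne3$. By (F3), case (ii) applies to any $\delta\in N\setminus M$.

An R-cycle of $N$, or a rainbow path through all of $N$, uses every colour in $N\setminus\{1\}$. Replacing its arc of colour $\delta$ by the bridge gives the same kind of object in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By induction and Corollary~\ref{extend}, we may assume that every normal subgroup of prime index has order $1$ or $3$. A normal subgroup of order $3$ is central, because $|G|$ is odd. So $G$ is abelian of order $r$ or $3r$, with $r$ prime. In the second case $r=3$, since otherwise $G$ has a subgroup of index $3$ and order at least $5$. This leaves $\Z_r$, $\Z_3\times\Z_3$ and $\Z_9$.

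The first two are additive groups of fields $\F_q$. For a primitive element $\omega$, the cycle $(1,\omega,\dots,\omega^{q-2})$ has the distinct colours $(\omega-1)\omega^i$. In $\Z_9$, the cycle $(1,4,2,3,7,6,8,5)$ has colours $3,7,1,4,8,2,6,5$.
\end{proof}

\section{Proof of Theorem~\ref{D}}

\begin{lemma}\label{exit}
Let $N$ be an abelian group of odd order, let $M$ be a proper subgroup, and let $u\in M\setminus\{0\}$. Then $N$ has an R-cycle in which the successor of $u$ lies outside $M$.
\end{lemma}

\begin{proof}
If $|M|=3$, any R-cycle of $N$ has an arc leaving $M\setminus\{0\}=\{u,-u\}$. Negate the cycle if necessary. If $|M|\ge5$, start with an R-cycle of $M$ and pass to $N$ along a chain of subgroups with prime indices. At each step use Corollary~\ref{extend} to replace the arc leaving $u$ by a bridge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $G$ be non-abelian. By induction and Corollary~\ref{extend}, we may assume that all maximal normal subgroups of $G$ are abelian. Hence all proper normal subgroups are abelian.

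Choose a normal subgroup $N$ of prime index $r$. If $G$ is a $p$-group, choose $N$ non-cyclic. This is possible because, for odd $p$, a non-cyclic $p$-group contains $\Z_p\times\Z_p$ \cite[Ch.~5]{Gor}. Write $N$ additively, and take $t$ and $T$ as before. Then $T\neq1=T^r$ on $N$. Put $S=1-T^{-2}$. Since $T$ has odd order, $Z=\ker S$ is the group of fixed points of $T$, so $Z\ne N$. The element $u$ of Lemma~\ref{bridge} is now $Sz$.

It suffices to find
\begin{itemize}
\item a $T$-invariant subgroup $M$ such that $N/M$ is elementary abelian of order at least $5$,
\item an element $z\in N$, and
\item an R-cycle of $N$ containing an arc $u\to u+\delta$ with $u=Sz$,
\end{itemize}
such that
\begin{equation}\label{cond}
\delta\notin M,\qquad \delta+z\notin M,\qquad \delta+T^2(\delta+z)\notin M .
\end{equation}
Indeed, $u+\delta\neq0$ because it lies on the R-cycle. So Lemma~\ref{bridge}(ii) gives a $\delta$-bridge from the identity to $u+\delta$. Continue along the R-cycle from $u+\delta$ to $u$, which uses the colours $N\setminus\{0,\delta\}$. The result is a rainbow path through all of $G$.

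\smallskip
\emph{Case 1: $G$ is a $p$-group.} There is a second maximal subgroup $N'$, which is also abelian. Then $N\cap N'$ is central in $G$ and has index $p$ in $N$, so it equals $Z$. Since $N$ is non-cyclic, it has a maximal subgroup $Y\ne Z$. Put $M=Y\cap Z$. Then $M$ is $T$-invariant, $N/M\cong\Z_p\times\Z_p$ and $|Z:M|=p$.

Choose $z_0\in N\setminus Z$ and put $u=Sz_0\ne0$. The map $T$ has order $p$, so it acts trivially on $N/Z\cong\Z_p$. Hence $u\in Z$. By Lemma~\ref{exit}, some R-cycle of $N$ has an arc $u\to u+\delta$ with $\delta\notin Z$. In particular $\delta\notin M$.

Every $z\in z_0+Z$ satisfies $Sz=u$. These elements form $p\ge3$ classes modulo $M$, and each of the last two conditions in \eqref{cond} excludes at most one class. So a suitable $z$ exists.

\smallskip
\emph{Case 2: $|G|$ is not a prime power.} Then $T$ acts nontrivially on the Sylow $p$-subgroup of $N$ for some $p\ne r$. Otherwise all these Sylow subgroups would be central in $G$. A Sylow $r$-subgroup of $G$ would then be a proper normal subgroup, hence abelian, and $G$ would be abelian.

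A nontrivial automorphism of a $p$-group that has order prime to $p$ acts nontrivially on the Frattini quotient \cite[Ch.~5]{Gor}. So $T$ acts nontrivially on $N/pN$. By Maschke's theorem, there is a $T$-invariant subgroup $M\supseteq pN$ such that $T$ acts irreducibly and nontrivially on $N/M$. Identify $N/M$ with $\F_q$ so that $T$ is multiplication by a scalar $\lambda$ of order $r$. Then $2r$ divides $q-1$, so $q\ge7$.

Suppose first that $M\not\subseteq Z$. Choose $z\in M\setminus Z$, so that $u=Sz\in M\setminus\{0\}$. Lemma~\ref{exit} gives an R-cycle with an arc $u\to u+\delta$ such that $\delta\notin M$. Since $z\in M$ and $1+\lambda^2\ne0$, condition \eqref{cond} holds.

Suppose now that $M\subseteq Z$. As $\lambda\ne1$, we have $M=Z$. The $T$-invariant subgroup $B=S(N)$ has order $|N:Z|=q$. It maps onto $N/M$, because $1-\lambda^{-2}\ne0$. So we may identify $B$ with $N/M=\F_q$.

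For a primitive element $\omega$, the map $v\mapsto\omega v$ defines an R-cycle of $B$. Take $z=1\in\F_q$, so that $u=1-\lambda^{-2}$. By Corollary~\ref{extend}, applied along a chain of subgroups from $B$ to $N$, this cycle extends to an R-cycle of $N$. We can keep the arc $u\to\omega u$ by always replacing some other arc. Then
\[
\delta=(\omega-1)(1-\lambda^{-2})\ne0 .
\]
The second and third conditions in \eqref{cond} fail exactly when $\omega^{-1}=1-\lambda^2$ and $\omega^{-1}=1-\lambda^4$, respectively. If $q>7$, there are more than two primitive elements, so both values can be avoided. If $q=7$, then $\{1-\lambda^2,1-\lambda^4\}=\{4,6\}$, and neither element is primitive. So \eqref{cond} can be satisfied in every case.
\end{proof}

\begin{example}
Let $G=\langle a,t\mid a^7=t^3=1,\ tat^{-1}=a^2\rangle$, and write $s_i$ for $a^st^i$. Take the R-cycle $(1,3,2,6,4,5)$ of $\Z_7$, with $z=6$, $u=1$ and $\delta=2$. Lemma~\ref{bridge}, with $\omega=3$, leads to the path
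\[
0_0,\,2_1,\,1_2,\,6_1,\,2_2,\,4_1,\,5_2,\,5_1,\,0_2,\,1_1,\,6_2,\,3_1,\,3_2,\,4_2,\,0_1,\,3_0,\,2_0,\,6_0,\,4_0,\,5_0,\,1_0 .
\]
Its consecutive quotients are the twenty non-identity elements
\[
2_1,\,3_1,\,3_2,\,5_1,\,4_2,\,4_1,\,0_2,\,1_1,\,2_2,\,6_1,\,1_2,\,0_1,\,2_0,\,6_2,\,5_2,\,6_0,\,4_0,\,5_0,\,1_0,\,3_0 .
\]
\end{example}

\end{document}
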